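# The Transitivity Dimension of Recurrence Networks – Variational Principle, Bounds and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transitivity of $\varepsilon$-recurrence networks defines an upper and a lower notion of attractor dimension. Donner et al., who introduced them, conjectured that the lower one never exceeds the dimension $m$ of phase space. We show that this is true for $m=1$ and false for every $m\ge60$, where the lower transitivity dimension can exceed $1.204\,m-14$. The counterexamples include probability densities, self-similar measures and attractors of generalised baker's maps. They come from a variational principle, which expresses the largest lower transitivity dimension in any given phase space through a ratio of two three-point energies. We also bound the lower transitivity dimension by a function of the order-3 Rényi dimension $D_3$. Among bounds that hold for all $m$, this one is optimal to within $0.08$ for every value of $D_3$. As a consequence, the least Rényi dimension of a counterexample is $1+m\log(4/3)/\log4+o(1)$.

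## 1 Introduction

An $\varepsilon$-recurrence network links two states of a dynamical system if their distance is at most $\varepsilon$ [1,2]. For long ergodic time series, its transitivity is determined by the invariant measure. For uniform random geometric graphs, the transitivity decays with the dimension of the surrounding space [3].

Donner et al. [4] observed that, in the maximum norm, smooth densities on $\mathbb R^m$ give the limiting value $(3/4)^m$. They inverted this relation to define the upper and lower transitivity dimensions $D_{\mathcal T}^u$ and $D_{\mathcal T}^l$ of general measures. They evaluated both for certain Cantor sets and constructed examples with $D_{\mathcal T}^u>m$ for $m\ge5$. These examples have low transitivity at selected scales, and Sec. 3.2.3 of [4] conjectures that $D_{\mathcal T}^l\le m$ always holds. Their comparisons also revealed no bounding relation with the classical fractal dimensions.

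Later work has extended the continuous theory to other network measures for smooth densities [5], implemented the dimension estimators [6], and related clustering to dimension in inhomogeneous random graphs [7]. To our knowledge, the conjecture has remained open.

In this work, we disprove it. The difficulty is that the transitivity has to stay below $(3/4)^m$ at *all* small scales. We show that this requirement is equivalent to a single inequality between two integrals (Eq. (11)), and we exhibit a measure that satisfies the inequality (Eq. (17)). The same family of measures shows that a new bound in terms of the Rényi dimension (Eq. (8)) is nearly optimal. All results are analytical.

Section 2 collects the necessary definitions. The general theory is developed in Sec. 3 and applied to explicit measures and maps in Sec. 4. Section 5 summarises the results and the questions left open.

## 2 Theoretical background

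### 2.1 Network properties

Throughout, measures are compactly supported Borel probability measures on $\mathbb R^m$, and $d$ is the maximum metric. For independent points $X,Y,Z$ drawn from $\mu$, put

$$\Lambda=\max\{d(X,Y),d(X,Z)\},\qquad \Delta=\max\{\Lambda,d(Y,Z)\},\tag{1}$$

so that $\Lambda\le\Delta\le2\Lambda$. The probabilities of a triangle and of a linked triple are $F(\varepsilon)=P(\Delta\le\varepsilon)$ and $G(\varepsilon)=P(\Lambda\le\varepsilon)$. The definitions of [4] then read

$$\mathcal T(\varepsilon)=\frac{F(\varepsilon)}{G(\varepsilon)},\qquad D_{\mathcal T}^l=\liminf_{\varepsilon\to0}\frac{\log\mathcal T(\varepsilon)}{\log(3/4)},\tag{2}$$

with $\limsup$ in place of $\liminf$ for $D_{\mathcal T}^u$. We write $D_{\mathcal T}$ if both agree, and abbreviate

$$\kappa=\frac{\log2}{\log(4/3)}=2.4094\ldots$$

For product measures, $F$ and $G$ factorise. Taking the product with the uniform measure on $[0,1]^j$ therefore adds $j$ to both dimensions.

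### 2.2 Attractor properties

Let $p_l(i)$ be the masses of the cubes in a grid of mesh $l$. The (lower) Rényi dimension of order three is

$$D_3=\liminf_{l\to0}\frac{\log\sum_ip_l(i)^3}{2\log l}.$$

Points in the same cube are within distance $l$, and points within distance $l$ lie in equal or neighbouring cubes. Using $abc\le(a^3+b^3+c^3)/3$, we get $\sum_ip_l(i)^3\le F(l)\le9^m\sum_ip_l(i)^3$. Hence

$$2D_3=\liminf_{\varepsilon\to0}\frac{\log F(\varepsilon)}{\log\varepsilon},\qquad F(\varepsilon)\ge c\,\varepsilon^{2m}\quad(\varepsilon\le1).\tag{3}$$

The second relation, with some $c>0$, follows from Hölder's inequality, since only $O(l^{-m})$ cubes carry mass.

By a *self-similar measure* we mean the solution of $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ for finitely many (at least two) maps $S_i(x)=b_i+r_ix$, with $0<r_i<1$ and positive weights $p_i$ summing to one. We always require the pieces $S_i(\operatorname{supp}\mu)$ to be disjoint. If $p_i=r_i^D$, small balls of radius $\varepsilon$ centred on the support have mass comparable to $\varepsilon^D$ [8], so that all Rényi dimensions equal $D$.

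### 2.3 Three-point energies

In analogy with the Riesz energies of fractal geometry [9], we define for $s>0$

$$I_s=E[\Delta^{-s}]=s\int_0^\infty \frac{F(\varepsilon)}{\varepsilon^{s+1}}\,d\varepsilon,\qquad J_s=E[\Lambda^{-s}]=s\int_0^\infty \frac{G(\varepsilon)}{\varepsilon^{s+1}}\,d\varepsilon.\tag{4}$$

They satisfy $I_s\le J_s\le2^sI_s$. By Eq. (3), they are finite for $s<2D_3$, and infinite for $s>2D_3$ as well as for $s\ge2m$.

To *smooth a measure at scale $\delta$* means to add to each point an independent vector distributed uniformly on $[0,\delta]^m$. The new distances, marked by primes, satisfy $|\Delta'-\Delta|\le\delta$ and $|\Lambda'-\Lambda|\le\delta$. Moreover, $P(\Delta'\le\varepsilon\mid X,Y,Z)\le(2\varepsilon/\delta)^{2m}$. Integration gives, for $s<2m$,

$$E[(\Delta')^{-s}\mid X,Y,Z]\le c_s\delta^{-s},\qquad c_s=2^s\frac{2m}{2m-s}.\tag{5}$$

## 3 Transitivity dimensions of general measures

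### 3.1 Transitivity and the dimension of phase space

#### 3.1.1 General theory

*Every measure on $\mathbb R^m$ satisfies, at every scale,*

$$\mathcal T(\varepsilon)\ge\tfrac32\,2^{-m}.\tag{6}$$

To see this, we refine the orthant argument by which [4] obtains the bound $2^{-m}$. Order $X,Y,Z$ in each coordinate, breaking ties by independent uniform labels attached to the points. Let $E_X$ be the event that $Y$ and $Z$ are within $\varepsilon$ of $X$ and lie on the same side of $X$ in every coordinate. The Cauchy–Schwarz inequality over the $2^m$ orthants gives $P(E_X)\ge2^{-m}G(\varepsilon)$.

On $E_X$, we have $\Delta\le\varepsilon$, and $X$ is not the middle point in the first coordinate. So at most two of $E_X,E_Y,E_Z$ can occur together, and $3P(E_X)\le2F(\varepsilon)$. This proves Eq. (6).

For $m=1$, it follows that $D_{\mathcal T}^l\le D_{\mathcal T}^u\le1$, so the conjecture holds on the line.

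#### 3.1.2 Example: Centred cubic lattices

In the lattice $(2\mathbb Z)^m\cup(2\mathbb Z+1)^m$ with $\varepsilon=3/2$, each point has $2^m$ neighbours, no two of which are linked. For the uniform measure on the lattice points in a growing cube, $\mathcal T(3/2)$ thus tends to

$$\frac{1+3\cdot2^m}{(1+2^m)^2}<(3/4)^m\qquad(m\ge2).\tag{7}$$

For $m=2$, this reads $13/25<9/16$. For $m\ge3$, the left side is below $3\cdot2^{-m}\le(3/4)^m$.

Take the lattice points of a large cube as the $b_i$ of a self-similar measure with equal weights and a small common ratio $r$. The same transitivity then recurs at all scales $\frac32r^j$. Hence, *$D_{\mathcal T}^u\le m$ holds for all measures if and only if $m=1$.* As in [4], such an example controls only a sparse set of scales.

### 3.2 Transitivity and Rényi dimensions

*For every measure, and independently of $m$,*

$$\left(\frac43\right)^{D_{\mathcal T}^l}\le\frac{\lambda^2+4\lambda+2}{4\lambda+3},\qquad\lambda=4^{D_3}.\tag{8}$$

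The main step is an inequality for the probability $W=G-F$ of an open triple:

$$4W(\varepsilon)+3W(\varepsilon/2)\le F(2\varepsilon)-F(\varepsilon/2).\tag{9}$$

Its proof counts pairs of edges at a vertex, in the spirit of Goodman's bound for monochromatic triangles [10].

Call a distance *short* if it is at most $\varepsilon/2$, *medium* if it lies in $(\varepsilon/2,\varepsilon]$, and *long* if it lies in $(\varepsilon,2\varepsilon]$. With probability $3W(\varepsilon)$, exactly two sides of the triple are at most $\varepsilon$. In that case the third side is long, and the other two are either both medium or one medium and one short. Denote the probabilities of these two cases by $w_2$ and $w_1$, so that $w_1+w_2=3W(\varepsilon)$.

Let $a(x)$ be the mass at medium distance from $x$. Let $e(x)^2$ be the probability that two independent points are both at long distance from $x$ and within $2\varepsilon$ of each other. For any $y$, the set of points at long distance from $x$ and within $\varepsilon$ of $y$ has diameter at most $2\varepsilon$. Its mass is therefore at most $e(x)$. Consequently,

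$$\frac{2w_2+w_1}{6}=P\big(XY\text{ medium},\ XZ\text{ long},\ d(Y,Z)\le\varepsilon\big)\le\int ae\,d\mu\le\frac12\int(a^2+e^2)\,d\mu .$$

Put $Q(\varepsilon)=\int e^2d\mu$. Splitting the event that $XY$ and $XZ$ are medium according to whether $YZ$ is long gives $\int a^2d\mu=w_2/3+Q(\varepsilon/2)$. It follows that

$$W(\varepsilon)\le Q(\varepsilon)+Q(\varepsilon/2).$$

The triples counted by $Q(\varepsilon)$ and those counted by $3W(\varepsilon)$ are disjoint, and all have $\varepsilon<\Delta\le2\varepsilon$. Thus $Q(\varepsilon)\le F(2\varepsilon)-F(\varepsilon)-3W(\varepsilon)$. Inserting this bound at $\varepsilon$ and at $\varepsilon/2$ proves Eq. (9).

To deduce Eq. (8), we may assume $D_{\mathcal T}^l>0$. Take any $\omega>0$ with $1+\omega<(4/3)^{D_{\mathcal T}^l}$. Then $W\ge\omega F$ at all scales up to some $\varepsilon_0$. By Eq. (9), the numbers $u_j=F(2^{-j}\varepsilon_0)$ satisfy

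$$u_{j-1}\ge4\omega u_j+(1+3\omega)u_{j+1}.$$

Let $\zeta>1$ solve $\zeta^2=4\omega\zeta+1+3\omega$, and note that $\zeta>4\omega$. The sequence $v_j=u_j+(\zeta-4\omega)u_{j+1}$ obeys $v_{j-1}\ge\zeta v_j$. Hence $u_j=O(\zeta^{-j})$, and Eq. (3) gives $\zeta\le\lambda$. Finally,

$$\omega=\frac{\zeta^2-1}{4\zeta+3}\le\frac{\lambda^2-1}{4\lambda+3},$$

because this expression increases with $\zeta$. This proves Eq. (8).

### 3.3 Self-similar measures

For a self-similar measure, let $s>0$ solve $\sum_ip_i^3r_i^{-s}=1$. Let $\Sigma$ be the event that $X,Y,Z$ do not all lie in the same piece. *If $\log r_i/\log r_j$ is irrational for some $i,j$, the transitivity converges, and*

$$\lim_{\varepsilon\to0}\mathcal T(\varepsilon)=\frac{E[\Delta^{-s}\mathbf 1_\Sigma]}{E[\Lambda^{-s}\mathbf 1_\Sigma]}.\tag{10}$$

We use the renewal method that Lalley [11] applied to self-similar sets (see also [12]). Rescale the support to diameter one. Self-similarity gives

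$$F(\varepsilon)=\sum_ip_i^3F(\varepsilon/r_i)+P(\Sigma,\Delta\le\varepsilon).$$

Put $\ell_i=-\log r_i$, $q_i=p_i^3r_i^{-s}$ and $f(t)=e^{st}F(e^{-t})$. For $t\ge0$, the last equation becomes

$$f(t)=z(t)+\sum_{\ell_i\le t}q_if(t-\ell_i),\qquad z(t)=e^{st}\Big[P(\Sigma,\Delta\le e^{-t})+\sum_{\ell_i>t}p_i^3\Big].$$

The renewal theorem [13, Sec. XI.1] states that a locally bounded solution of such an equation tends to $\int_0^\infty z\,dt/\sum_iq_i\ell_i$. It requires that the probability distribution $\sum_iq_i\delta_{\ell_i}$ be non-arithmetic and that $z$ be directly Riemann integrable.

The first condition is our assumption. The second holds because the bracket is monotone and, the pieces being disjoint, vanishes for large $t$. Since $\sum_ip_i^3(r_i^{-s}-1)=P(\Sigma)$, we find $\int_0^\infty z\,dt=E[\Delta^{-s}\mathbf 1_\Sigma]/s$.

On $\Sigma$, also $\Lambda$ is at least the smallest gap between the pieces. The same argument therefore applies to $G$, and division yields Eq. (10).

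### 3.4 Variational principle

Let $M_m$ be the supremum of $D_{\mathcal T}^l$ over all measures on $\mathbb R^m$. *For every $m$,*

$$\left(\frac43\right)^{M_m}=\sup_{\nu,s}\frac{J_s(\nu)}{I_s(\nu)},\tag{11}$$

*where $\nu$ ranges over the measures on $\mathbb R^m$ and $s>0$ over the exponents with $I_s(\nu)<\infty$. The supremum $M_m$ is unchanged if only self-similar measures, or only probability densities, are admitted.*

The three parts of the proof are given in turn.

#### 3.4.1 Realisation by self-similar measures

*If $I_s(\nu)<\infty$, there are self-similar measures whose Rényi dimensions all equal $s/2$ and whose transitivity converges to a limit arbitrarily close to $I_s(\nu)/J_s(\nu)$.*

Recall that $s<2m$. First smooth $\nu$ at scale $\delta$. If $\Delta\ge2\delta$, then $\Delta'\ge\Delta/2$, and otherwise Eq. (5) applies. In both cases, $E[(\Delta')^{-s}\mid X,Y,Z]\le2^sc_s\Delta^{-s}$. Together with $\Lambda'\ge\Delta'/2$, dominated convergence shows that both energies converge to those of $\nu$ as $\delta\to0$. We may thus assume that $\nu$ has a bounded density.

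Take a grid of mesh $h$. Let $C_i$ be its cubes of positive mass, and $b_i$ their centres. Choose probabilities $p_i=(1+O(h))\nu(C_i)$, uniformly in $i$, such that $\log p_1/\log p_2$ is irrational. Set $r_i=p_i^{2/s}$. Since $s<2m$,

$$r_i=O(h^{2m/s})=o(h).$$

For small $h$, the maps $S_i(x)=b_i+r_ix$ therefore send a fixed large cube containing all $C_i$ into the cubes of side $h/2$ centred at the $b_i$. They define a self-similar measure $\mu_h$ with gaps of at least $h/2$. Its Rényi dimensions equal $s/2$, and $\sum_ip_i^3r_i^{-s}=\sum_ip_i=1$, so Eq. (10) applies with this $s$.

Now draw $X,Y,Z$ from $\nu$. Replace each point, if it lies in $C_i$, by an independent point drawn from $\mu_h\circ S_i^{-1}$. This moves each point by at most $h$. The new triple, marked by tildes, has the law $\mu_h^{\otimes3}$ up to a factor $1+O(h)$.

On $\Sigma$, we have $\tilde\Delta\ge h/2$, and hence $\Delta\le\tilde\Delta+2h\le5\tilde\Delta\le10\tilde\Lambda$. Almost surely, $\Sigma$ holds for all small $h$, and $(\tilde\Delta,\tilde\Lambda)\to(\Delta,\Lambda)$. By dominated convergence, the numerator and denominator of Eq. (10) tend to $I_s(\nu)$ and $J_s(\nu)$, as claimed.

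#### 3.4.2 Realisation by densities

As before, assume that $\nu$ has a density, and rescale it into the unit cube. Fix $0<r<1$. For $j\ge1$, let $\nu_j$ be a copy of $\nu$ scaled by $r^j$ and shifted by $L/j$ along the first axis. For large enough $L$, the gap between copies $j$ and $j+1$ is at least $L/(2j(j+1))$. Put

$$\mu=c\sum_{j\ge1}r^{js/3}\nu_j,$$

with a normalising constant $c$. This measure has a density.

All copies up to an index of order $\varepsilon^{-1/2}$ are farther than $\varepsilon$ from every other copy. The remaining mass decays faster than any power of $\varepsilon$. With $x_j=r^{-j}\varepsilon$, we therefore have

$$\varepsilon^{-s}F_\mu(\varepsilon)=c^3\sum_{j\in\mathbb Z}x_j^{-s}F_\nu(x_j)+o(1).$$

The added terms with $j\le0$ contribute $o(1)$ because $I_s(\nu)$ is finite. By monotonicity of $F_\nu$, the sum lies between $r^{s}$ and $r^{-s}$ times $I_s(\nu)/(s\log(1/r))$. The same holds for $G$ with $J_s$. Thus

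$$\limsup_{\varepsilon\to0}\mathcal T_\mu(\varepsilon)\le r^{-2s}\,I_s(\nu)/J_s(\nu),$$

and $r$ can be taken arbitrarily close to one.

#### 3.4.3 The converse inequality

Let $\tau\le1$ be the infimum of $I_s/J_s$. Suppose that $\mu$ satisfies $\mathcal T(\varepsilon)\le\theta<1$ for all $\varepsilon\le\varepsilon_0$. It remains to show that $\tau\le\theta$. Put $s_*=2D_3$, which is positive by Eq. (8).

If $s_*=2m$, then $I_s(\mu)$ is finite for $s<2m$ and diverges as $s\uparrow2m$, by Eq. (3). Equation (4) gives $I_s\le\theta J_s+\varepsilon_0^{-s}$, and the claim follows.

Otherwise, fix $s\in(s_*,2m)$ and consider

$$\Phi(\delta)=E[\max(\Delta,\delta)^{-s}]=s\int_\delta^\infty F(\varepsilon)\varepsilon^{-s-1}d\varepsilon.$$

This function diverges as $\delta\to0$, but is $O(\delta^{-a})$ for every $a>s-s_*$. Since $-\delta\Phi'(\delta)=s\delta^{-s}F(\delta)$ almost everywhere, there are arbitrarily small $\delta$ with

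$$s\delta^{-s}F(\delta)\le2(s-s_*)\Phi(\delta).$$

Indeed, $\Phi$ would otherwise grow at least like $\delta^{-2(s-s_*)}$.

For such a $\delta$ and a fixed $K>1$, let $\nu$ be $\mu$ smoothed at scale $\delta/K$. We use $\Delta'\ge(1-1/K)\Delta$ when $\Delta>\delta$, and Eq. (5) otherwise. This gives

$$I_s(\nu)\le\Big[(1-1/K)^{-s}+2c_sK^s\,\frac{s-s_*}{s}\Big]\Phi(\delta).$$

On the other hand, $\Lambda'\le(1+1/K)\max(\Lambda,\delta)$, and $G\ge F/\theta$ on $[\delta,\varepsilon_0]$. Hence

$$J_s(\nu)\ge(1+1/K)^{-s}\,\theta^{-1}\big[\Phi(\delta)-\Phi(\varepsilon_0)\big].$$

Letting first $\delta\to0$, then $s\downarrow s_*$, and finally $K\to\infty$ yields $\tau\le\theta$. This completes the proof of Eq. (11).

## 4 Examples

### 4.1 Two clusters in orthogonal subspaces

By Eq. (11), the conjecture fails as soon as one measure has $J_s/I_s>(4/3)^m$. We place two clusters so that points from different clusters are at distance 1, while points from the same cluster are typically at distance 2. The recurrence network is then nearly bipartite. The inner structure of the clusters has to keep the energy at small scales low.

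#### 4.1.1 Construction

Let $V$ be uniform on $[0,1]$. Let $\xi$ equal $V^2/2$ or $1-V^2/2$, each with probability $1/2$. For $n\ge1$, define a measure $\beta$ on $[-1,1]^{5n}$ with independent coordinates:

- $4n$ coordinates are distributed as $\pm(1+\xi)/2$;
- $n$ coordinates equal $\pm1$.

All signs are independent and fair. On $\mathbb R^{10n}$, set

$$\nu_n=\tfrac12\,(\beta\otimes\delta_0+\delta_0\otimes\beta),$$

where $\delta_0$ is the point mass at the origin of $\mathbb R^{5n}$.

Points from different clusters have distance exactly 1, and all distances are at most 2. With probability $1/4$, the point $X$ lies in one cluster and both $Y$ and $Z$ lie in the other. With probability $1/4$, all three lie in the same cluster. Therefore

$$J_s(\nu_n)\ge\frac{1+3\cdot2^{-s}}4,\qquad I_s(\nu_n)=\frac{3A_s+I_s(\beta)}4,\tag{12}$$

where $A_s=E[\max(1,d(B,B'))^{-s}]$ for independent $B,B'$ drawn from $\beta$.

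#### 4.1.2 Distance distributions

**Pairs.** Let $H(t)=P(\xi+\xi'\le2t)$, where primes now denote independent copies. For $t\le1/2$,

$$H(t)=\tfrac14P(V^2+V'^2\le4t)+\tfrac12P(V^2-V'^2\ge2-4t).$$

This equals $\pi t/4$ for $t\le1/4$. For $t=(1+q^2)/4$ with $0\le q<1$, evaluating the two areas gives

$$4H=2q+(1+q^2)\left(\tfrac\pi4-\arctan q\right)-(1-q^2)\operatorname{artanh}q,$$

and so $dH/dt=\pi/4-\arctan q+\operatorname{artanh}q$. This derivative increases with $q$, so $H$ is convex on $[0,1/2]$. Since $H(1/2)=1/2$, we obtain $3t/4\le H(t)\le t$ on that interval. The symmetry $H(t)=1-H(1-t)$ then yields

$$1+H(r-1)\le\begin{cases}r,&1\le r\le3/2,\\[2pt] \tfrac12+\tfrac34r\le\tfrac{13}8\left(\tfrac{2r}3\right)^{3/4},&3/2\le r\le2.\end{cases}\tag{13}$$

The last inequality holds because $(\frac12+\frac34r)r^{-3/4}$ decreases for $r\le2$.

**Triples.** Let $R(u)$ be the probability that three independent copies of $\xi$ have range at most $u$. We claim that

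$$R(u)\le u^{3/2}\quad(\tfrac12\le u\le1),\qquad R(y/2)\le0.385\,y^{4/3}\quad(0\le y\le1).\tag{14}$$

Both estimates use the inequality $(1-t)^{3/2}\ge1-\frac32t+\frac38t^2$ on $[0,1]$.

With probability $3/4$, the three values occupy both halves of $[0,1]$. Their range is then distributed as $1-(V^2+\min(V',V'')^2)/2$. For $t\le1/2$, this gives

$$R(1-t)=1-\frac34\int_0^{\sqrt{2t}}\Big[2\sqrt{2t-v^2}-(2t-v^2)\Big]dv=1-\frac{3\pi}4t+\sqrt2\,t^{3/2}.$$

The first estimate follows, because $\sqrt{2t}-\frac38t\le\frac{13}{16}<\frac{3\pi}4-\frac32$.

For the second estimate, write $R(y/2)=\frac14R_0(y)+\frac34R_1(y)$, according to whether one or both halves are occupied. The first term is

$$R_0(y)=3\int_0^1\Big(\min\big(1,\sqrt{v^2+y}\big)-v\Big)^2dv=2y^{3/2}+2-3y-2(1-y)^{3/2}\le2y^{3/2}-\tfrac34y^2.$$

The second is $R_1(y)=P(U+\max(U',U'')\le y)$ with $U=1-V^2$. Since $U$ has an increasing density, rescaling the domain of integration gives $R_1(y)\le y^3R_1(1)$. Moreover, $\frac34R_1(1)=R(\frac12)-\frac14=\frac54-\frac{3\pi}8<0.072$. With $w=y^{1/6}$, we obtain

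$$R(y/2)\le\tfrac12y^{3/2}-0.115\,y^2=y^{4/3}\left(\tfrac12w-0.115\,w^4\right).$$

The last factor increases on $[0,1]$ to the value $0.385$. This proves Eq. (14).

#### 4.1.3 Energies

Let $0<s\le5n$ and $g=5n-s$. For $1\le r<2$, independence of the coordinates gives

$$P(d(B,B')\le r)=2^{-5n}\big(1+H(r-1)\big)^{4n}.$$

It follows that $2^sA_s=1+b$, where

$$b=s\int_1^2(r/2)^g\big(1+H(r-1)\big)^{4n}r^{-5n-1}dr\le5\,(3/4)^g+2.5\,(0.92)^n.\tag{15}$$

For the inequality, split the integral at $3/2$ and insert Eq. (13). The first part is at most $(3/4)^g\,5n\int_1^\infty r^{-n-1}dr$. The second is at most $2.5\,[(13/8)^4(2/3)^5]^n$, and the bracket is below $0.92$.

Next, consider three points drawn from $\beta$. With probability $4^{-5n}$, their signs agree in every coordinate. In that case $\Delta=\varrho/2$, where $\varrho\le1$ has the distribution function $R^{4n}$. By Eq. (14),

$$E[\varrho^{-s}]\le E[\varrho^{-5n}]=1+5n\int_0^1R(u)^{4n}u^{-5n-1}du\le1+5+15\,(32\cdot0.385^4)^n,$$

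and $32\cdot0.385^4<0.71$.

If the signs do not all agree, then $\Delta\ge1$, so this case contributes at most $E[\max(1,\Delta)^{-s}]$. For $1\le r<2$, the event $\Delta\le r$ requires that the first two points be within $r$ and that the third share their $n$ binary coordinates. Thus $P(\Delta\le r)\le2^{-n}P(d(B,B')\le r)$. Altogether,

$$2^sI_s(\beta)\le1+2^{-n}b+4^{-g}\big(6+15\,(0.71)^n\big).$$

Inserting these estimates into Eq. (12), we arrive at

$$\frac{J_s(\nu_n)}{I_s(\nu_n)}\ge\frac{2^s+3}{4(1+\eta)},\tag{16}$$

where

$$4\eta=(3+2^{-n})\big[5\,(3/4)^g+2.5\,(0.92)^n\big]+4^{-g}\big[6+15\,(0.71)^n\big].$$

#### 4.1.4 Failure of the conjecture

Take $s=5n$ and $n\ge6$. Since $0.92^6<0.61$ and $0.71^6<0.13$, we have $4\eta<19.7+7.95<28$. Hence

$$J_{5n}(\nu_n)/I_{5n}(\nu_n)>2^{5n-5}.\tag{17}$$

For $n=6$, the right side is $2^{25}$. This exceeds $(4/3)^{60}$, because $3^{12}>2^{19}$.

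By Sec. 3.4.1, *there is a self-similar measure on $\mathbb R^{60}$ whose Rényi dimensions all equal 15 and for which*

$$D_{\mathcal T}^l=D_{\mathcal T}^u>25\kappa>60.2 .$$

By Sec. 3.4.2, there is also a probability density on $\mathbb R^{60}$ with $D_{\mathcal T}^l>60.2$.

For $m=10n+j$ with $n\ge6$ and $0\le j\le9$, taking products with $[0,1]^j$ gives $M_m>\kappa(5n-5)+j$. Together with Eq. (6), this shows that *for all $m\ge60$,*

$$M_m>m\qquad\text{and}\qquad\frac\kappa2\,m-14<M_m<\kappa m.\tag{18}$$

#### 4.1.5 Sharpness of the Rényi bound

Let $M_m(D)$ be the supremum of $D_{\mathcal T}^l$ over the measures on $\mathbb R^m$ with $D_3=D>0$, and put $\lambda=4^D$. Choose $n=\lfloor m/10\rfloor$ and $s=2D$ in Eq. (16), and embed $\mathbb R^{10n}$ in $\mathbb R^m$. If $m-4D\to\infty$, then $n\to\infty$ and $g\to\infty$, so $\eta\to0$. Section 3.4.1 and Eq. (8) now give

$$(1-o(1))\,\frac{\lambda+3}4\le\left(\frac43\right)^{M_m(D)}\le\frac{\lambda+3}4\left[1+\frac{\lambda-1}{(4\lambda+3)(\lambda+3)}\right].\tag{19}$$

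The right side is that of Eq. (8), rewritten. Its bracket is at most $45/44$, because $4\lambda^2-29\lambda+53>0$, and $\log(45/44)/\log(4/3)<0.08$. Hence, *no bound on $D_{\mathcal T}^l$ in terms of $D_3$ alone can improve on Eq. (8) by $0.08$, for any value of $D_3$.*

The bracket tends to one for large $D$. Thus

$$M_m(D)=2\kappa(D-1)+o(1)\qquad\text{as }D\to\infty\text{ and }m-4D\to\infty.\tag{20}$$

This determines how thin a counterexample can be. By Eq. (8), $D_{\mathcal T}^l>m$ forces $D_3\ge1+m/(2\kappa)-o(1)$. Conversely, Eq. (20) applies near this value, because $1/(2\kappa)\approx0.2075<1/4$. Therefore, *the infimum of $D_3$ over all counterexamples in $\mathbb R^m$ is $1+m/(2\kappa)+o(1)$.*

### 4.2 Generalised baker's maps

The self-similar examples also arise from attractors. Given maps $S_i$ and weights $p_i$ with self-similar measure $\mu$, put $y_0=0$ and $y_i=p_1+\dots+p_i$. Define

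$$(x,y)\mapsto\Big(S_i(x),\ \frac{y-y_{i-1}}{p_i}\Big)\qquad\text{for }y_{i-1}\le y<y_i .$$

This is a many-branch version of the generalised baker's map [14]. For uniformly distributed $y$, the successive branches are independent with probabilities $p_i$, and $x$ is contracted. The natural invariant measure is therefore the product of $\mu$ with the uniform measure on $[0,1]$. Section 4.1.4 thus yields *a chaotic attractor in a 61-dimensional phase space with Rényi dimensions 16 and $D_{\mathcal T}>61.2$.*

The planar map studied in [4] has $(p_1,p_2)=(\alpha,1-\alpha)$ and $(r_1,r_2)=(\lambda_a,\lambda_b)$. If $\lambda_a+\lambda_b<1$ and $\log\lambda_a/\log\lambda_b$ is irrational, Eq. (10) gives

$$D_{\mathcal T}^l=D_{\mathcal T}^u=1+\frac{\log\big(E[\Lambda^{-s}\mathbf 1_\Sigma]/E[\Delta^{-s}\mathbf 1_\Sigma]\big)}{\log(4/3)}.$$

Here $s$ solves $\alpha^3\lambda_a^{-s}+(1-\alpha)^3\lambda_b^{-s}=1$, and the expectations refer to the contracting coordinate. The difference $D_{\mathcal T}^u-D_{\mathcal T}^l$, which [4] suggested as an indicator of self-similarity, consequently vanishes for almost all parameter values.

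## 5 Summary

The largest lower transitivity dimension in $\mathbb R^m$ is determined by the largest ratio of two three-point energies, and self-similar measures with convergent transitivity come arbitrarily close to it. An explicit measure made of two orthogonal clusters then refutes the conjecture $D_{\mathcal T}^l\le m$ for all $m\ge60$, by a margin that grows linearly with $m$. The conjecture is true for $m=1$.

The lower transitivity dimension is nevertheless controlled by a classical dimension. Equation (8) turns it into a lower bound on $D_3$, and hence on all Rényi dimensions of smaller order. This bound is optimal to within $0.08$, and asymptotically exact for large $D_3$.

Two questions remain open. We have not decided the conjecture for $2\le m\le59$, and the threshold 60 has not been optimised. Also, Eq. (18) only locates the growth rate of $M_m$ between $\kappa/2\approx1.205$ and $\kappa\approx2.409$. By Eq. (11), both are now questions about the energies $I_s$ and $J_s$ alone.
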